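\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmsurface}{Theorem \ref{surface theorem}}
\newtheorem*{thmthreefold}{Theorem \ref{threefold theorem}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{A short proof of Flapan's theorems on Schreieder's varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
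We give a short proof of Flapan's theorem that Schreieder's threefolds are fibered by K3 surfaces of Picard rank $19$, with special fibers of Picard rank $20$. An elementary identity shows that every fiber over $\CC^*$ is dominated by the square of a Legendre elliptic curve, and this gives all of the Picard ranks at once. We also reprove her theorem that Schreieder's surfaces are elliptic modular.
\end{abstract}
\maketitle

\section{Introduction}

In his work on the construction problem for Hodge numbers, Schreieder \cite[Section 8]{schreieder} introduced smooth projective $n$-folds $X_{c,n}$ whose only nonzero Hodge numbers $h^{p,q}$ with $p\ne q$ are $h^{n,0}$ and $h^{0,n}$. They are birational to finite quotients of the $n$-th power of the curve $y^2=x^{3^c}+1$. The case $c=1$ goes back to Cynk and Hulek \cite{cynk}. For $c\ge 2$, Flapan \cite{flapan} showed that $X_{c,n}$ has Kodaira dimension $1$, and for $n=2,3$ she described the Iitaka fibration $\tilde f\colon Z_{c,n}\to\PP^1$ of a minimal model.

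The purpose of this paper is to give short proofs of her two main results, in the following form.

\begin{thmsurface}
Let $c\ge2$. Then $Z_{c,2}$ is the elliptic modular surface of an explicit non-congruence subgroup $\Gamma_c$ of index $3^c$ in $\Gamma_1(4)$.
\end{thmsurface}

\begin{thmthreefold}
Let $c\ge 2$ and $t\in\CC^*$, and write $t^{3^c}=4\lambda/(1-\lambda)^2$. The fiber of $\tilde f\colon Z_{c,3}\to\PP^1$ over $t$ is a possibly singular K3 surface, smooth for all but finitely many $t$. Its Picard rank is $20$ if the Legendre curve $E_\lambda$ has complex multiplication, and $19$ otherwise. In particular, the rank is $19$ for all but countably many $t$, and it is $20$ at the roots of $t^{3^c}+1$.
\end{thmthreefold}

Here a \emph{possibly singular K3 surface} is a normal projective surface with at most Du Val singularities whose minimal resolution is a K3 surface. As in \cite{flapan}, its Picard rank means that of the resolution. The theorem shows that infinitely many smooth fibers have rank $20$, so the word ``general'' in Flapan's statement has to be read as ``outside a countable set''.

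Flapan's proof follows pluricanonical forms through Schreieder's resolution, determines the singular fibers of $Z_{c,2}$, and uses this to find $21$ curves on a fiber of $Z_{c,3}$. Garbagnati \cite{garbagnati} generalized these results and showed that the resolution can be replaced by equations for birational models. Our starting point, Lemma \ref{equation lemma}, is in her paper, as is the observation that $Z_{c,2}$ is a cyclic base change of a rational elliptic modular surface. She proves modularity through the singular fibers and a criterion of Nori, and she reaches the threefold through the elliptic surface.

The K3 surfaces in question were also studied by Kazalicki and Naskr\k{e}cki \cite[Section 3.2]{KN}, in connection with Diophantine triples, and the relation with the square of an elliptic curve is due to them. They pass to a Weierstrass model, apply Tate's algorithm and a $2$-isogeny, and identify the result, by several changes of variables, with the fibration $\mathcal{J}_6$ of Kuwata and Shioda \cite{KS} on a Kummer surface. The special fiber is a separate case in their argument. For a related family, and for older maps of Mizukami and Hoyt from squares of elliptic curves to other K3 surfaces, see van Geemen and Top \cite[Section 1]{vGT}.

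Our simplification is Proposition \ref{map}, which writes down a map in the opposite direction, from $E_\lambda\times E_\lambda$ to the fiber. The map comes from the same fibration $\mathcal J_6$ and the dual isogeny, but checking it takes only two factorizations, valid for every $\lambda\neq0,1$. It gives the lower bound on the Picard rank, the upper bound, and the value at the special fibers in one step. Thus the proof of Theorem \ref{threefold theorem} needs no theory of elliptic surfaces, no configuration of curves, and no separate argument that the fibers vary in moduli. No result of \cite{flapan}, \cite{garbagnati} or \cite{KN} is used.

In Section \ref{equation section} we give an equation for $X_{c,n}$, and in Section \ref{iitaka section} we read off the Iitaka fibration. Section \ref{surface section} treats surfaces and Section \ref{threefold section} treats threefolds. These last two sections are independent of each other.

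\section{An equation for $X_{c,n}$}\label{equation section}

Throughout, $c\ge 2$, $N=3^c=2g+1$, and $n\in\{2,3\}$. Let $C_g$ be the smooth projective curve of genus $g$ with affine equation $y^2=x^N+1$. The group $\mu_N^n$ acts on $C_g^n$ by scaling the coordinates $x_1,\dots,x_n$. Put
\[G=\{(\zeta_1,\dots,\zeta_n)\in\mu_N^n\mid \zeta_1\cdots\zeta_n=1\},\qquad t=x_1\cdots x_n.\]
Schreieder's variety $X_{c,n}$ is a smooth projective model of $C_g^n/G$. The choice of model will not matter.

\begin{lem}\label{equation lemma}
The functions $y_1,\dots,y_n,t$ map $X_{c,n}$ birationally onto the hypersurface
\begin{equation}\label{main equation}
(y_1^2-1)\cdots(y_n^2-1)=t^N.
\end{equation}
\end{lem}

\begin{proof}
The extension $\CC(C_g^n)/\CC(y_1,\dots,y_n)$ is Galois with group $\mu_N^n$, and the stabilizer of $t$ is $G$. So $t$ generates the fixed field of $G$ and has degree $N$. Its minimal polynomial is therefore given by \eqref{main equation}.
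\end{proof}

For $s\in\CC^*$, write $y_i=a_i/b_i$ and let $W_s\subset(\PP^1)^n$ be the divisor
\[\prod_{i=1}^n(a_i^2-b_i^2)=s\prod_{i=1}^n b_i^2.\]
Its affine part is $\prod(y_i^2-1)=s$.

\begin{lem}\label{fiber lemma}
If $n=2$ and $s\ne 0,1$, then $W_s$ is a smooth curve of genus $1$. If $n=3$ and $s\ne0$, then $W_s$ has only ordinary double points, and its minimal resolution $\widetilde W_s$ is a K3 surface.
\end{lem}

\begin{proof}
On the affine part of $W_s$ the partial derivatives of the equation are $2sy_i/(y_i^2-1)$, so only the origin can be singular. It lies on $W_s$ exactly when $s=(-1)^n$, and its tangent cone is then $\sum y_i^2=0$.

At a point of $W_s$ with some $y_j=\infty$, the right side of the homogeneous equation vanishes to order at least $2$. Hence $y_i=\pm1$ for some $i$, and the point is smooth if there is only one such $i$. This leaves, for $n=3$, the twelve points obtained from $(\pm1,\pm1,\infty)$ by permuting coordinates. At $(\pm1,\pm1,\infty)$ the functions $z=1/y_3$, $p=y_1^2-1$ and $q=(y_2^2-1)(1-z^2)/s$ are local coordinates, and the equation is
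\begin{equation}\label{node}
pq=z^2.
\end{equation}

Since $W_s$ is an anticanonical divisor, its dualizing sheaf is trivial. The exact sequence
\[0\to\OO(-2,\dots,-2)\to\OO\to\OO_{W_s}\to0\]
shows that $W_s$ is connected, and that $H^1(\OO_{W_s})=0$ when $n=3$. These properties pass to the minimal resolution of a surface with ordinary double points.
\end{proof}

\section{The Iitaka fibration of $X_{c,n}$}\label{iitaka section}

\begin{prop}\label{iitaka}
For every $m\ge1$, the ratios of $m$-canonical forms on $X_{c,n}$ generate the field $\CC(t)$. Thus $X_{c,n}$ has Kodaira dimension $1$, and its Iitaka fibration is $t$.
\end{prop}

\begin{proof}
Write $X=X_{c,n}$. As $g\ge2$, the forms $dx/y$ and $x\,dx/y$ are holomorphic on $C_g$. Hence
\[\omega=\frac{dx_1\wedge\dots\wedge dx_n}{y_1\cdots y_n}\qquad\text{and}\qquad t\omega\]
are holomorphic on $C_g^n$. They are $G$-invariant, so they descend to rational forms on $X$. A rational top-degree form on a smooth projective variety is holomorphic if and only if it is square integrable, and pulling back to $C_g^n$ multiplies the integral by $|G|$. So both forms are holomorphic on $X$, and $t=(t\omega\cdot\omega^{m-1})/\omega^m$ is a ratio of $m$-canonical forms.

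Conversely, blow up $X$ so that $t$ is a morphism. A general fiber $F$ is smooth and birational to $W_{t^N}$. By Lemma \ref{fiber lemma} it is connected and $h^0(F,K_F^{\otimes m})=1$. Since $K_X|_F\cong K_F$, any ratio of $m$-canonical forms is constant on $F$, and so is a rational function of $t$.
\end{proof}

Let $Z_{c,n}$ be any minimal model of $X_{c,n}$, that is, a projective birational model with $\QQ$-factorial terminal singularities and nef canonical class. In dimension at most $3$ such a model exists, and for $m$ sufficiently divisible $|mK_{Z_{c,n}}|$ defines a morphism $\tilde f$ onto a normal variety \cite{mori,kawamata}. This is the fibration considered in \cite{flapan}. By Proposition \ref{iitaka}, it is
\[\tilde f=t\colon Z_{c,n}\longrightarrow\PP^1.\]

\section{The surface case}\label{surface section}

Let $n=2$. In the coordinates $1/y_1,1/y_2$ the curve $W_s$ is, up to scaling, in Edwards' normal form \cite{edwards}. We use its classical parametrization by elliptic functions. For other modular surfaces obtained by cyclic base change, see \cite{TY}.

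\subsection{The group $\Gamma_c$}

Let $\HH$ be the upper half-plane. The square $k^2(\tau)$ of Jacobi's modulus is a universal covering $\HH\to\CC\setminus\{0,1\}$, and it tends to $0$ as $\operatorname{Im}\tau\to\infty$. Its deck group $\Gamma(2)/\{\pm\mathrm{Id}\}$ is free on $\mat1201$ and $\mat10{-2}1$ (see \cite[Chapter 7]{ahlfors}). Replacing $\tau$ by $2\tau$ turns $\Gamma(2)$ into $\Gamma_0(4)=\pm\Gamma_1(4)$. Therefore
\[s(\tau)=1-k^2(2\tau)\]
is a universal covering of $\CC\setminus\{0,1\}$ whose deck group $\Gamma_1(4)$ is free on
\[T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\-4&1\end{pmatrix},\]
and $T$ corresponds to a small loop around $s=1$. Define $\Gamma_c$ to be the kernel of
\[\chi\colon\Gamma_1(4)\to\ZZ/N\ZZ,\qquad \chi(T)=0,\quad\chi(U)=1.\]
Its image in $PSL(2,\ZZ)$ has index $6N$. The first part of the next lemma is the description of $\Gamma_c$ given in \cite{flapan}.

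\begin{lem}\label{group lemma}
The group $\Gamma_c$ has a presentation
\[\langle A_0,A_1,\dots,A_N,A_\infty\mid A_0A_1\cdots A_NA_\infty=\mathrm{Id}\rangle\]
in which, up to conjugacy in $SL(2,\ZZ)$, $A_0$ is $T^{4N}$, each of $A_1,\dots,A_N$ is $T$, and $A_\infty$ is $-T^N$. Moreover, $\Gamma_c$ is not a congruence subgroup.
\end{lem}

\begin{proof}
By Schreier's theorem, $\Gamma_c$ is free on $A_0=U^N$ and $A_j=U^{j-N}TU^{N-j}$ for $1\le j\le N$. Their product is $(UT)^N$, so we put $A_\infty=(UT)^{-N}$. Conjugation by $\mat0{-1}10$ takes $T^4$ to $U$, and conjugation by $\mat10{-2}1$ takes $-T$ to $(UT)^{-1}$. As $N$ is odd, the first assertion follows.

Suppose that $\Gamma_c\supset\Gamma(2^eM)$ with $M$ odd and $e\ge2$. Then $\chi$ factors through
\[\Gamma_1(4)/\Gamma(2^eM)\cong H\times SL(2,\ZZ/M\ZZ),\]
where $H$ is a $2$-group. As $N$ is odd, $\chi$ factors through $SL(2,\ZZ/M\ZZ)$. In this group $U$ is conjugate to $T^4$, so $\chi(U)=4\chi(T)=0$, a contradiction.
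\end{proof}

\subsection{Modularity of $Z_{c,2}$}

The group $\Gamma_1(4)$ acts on the family of elliptic curves $\CC/(\ZZ+\tau\ZZ)$ over $\HH$ by
\[\gamma\cdot(\tau,z)=\bigl(\gamma\tau,\ z/(\gamma_{21}\tau+\gamma_{22})\bigr),\]
and this action preserves the section $z=\frac14$. For a subgroup $\Gamma\subset\Gamma_1(4)$ of finite index, Shioda's \emph{elliptic modular surface} \cite{shioda} is the relatively minimal elliptic surface that extends the quotient family over $\Gamma\backslash\HH$.

\begin{thm}\label{surface theorem}
Let $c\ge2$. Then $\tilde f\colon Z_{c,2}\to\PP^1$ is the elliptic modular surface of the non-congruence subgroup $\Gamma_c$.
\end{thm}

\begin{proof}
Let $\sn$ be Jacobi's function with period ratio $iK'/K=2\tau$, and put $\varphi(z)=1/\sn(4Kz)$. By \cite[Chapter XXII]{WW}, $\varphi$ is a function of degree $2$ on $\CC/(\ZZ+\tau\ZZ)$ with poles at $0$ and $\frac12$, zeros at the other two $2$-torsion points, and $\varphi(\frac14)=1$. These properties determine $\varphi$, so as a function of $(\tau,z)$ it is $\Gamma_1(4)$-invariant. The identity $\sn^2(w+K)=(1-\sn^2w)/(1-k^2\sn^2w)$ gives
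\[\bigl(\varphi(z)^2-1\bigr)\bigl(\varphi(z+\tfrac14)^2-1\bigr)=s(\tau).\]
Thus $z\mapsto(\varphi(z),\varphi(z+\frac14))$ maps $\CC/(\ZZ+\tau\ZZ)$ to $W_{s(\tau)}$. It is an isomorphism, since $y_1$ has degree $2$ on both curves. Hence the $W_s$ with $s\ne0,1$ form the quotient family for $\Gamma_1(4)$, with zero section $(\infty,1)$.

Let $B=\{t\in\CC^*\mid t^N\ne1\}$. The map $t\mapsto t^N$ makes $B$ a connected cyclic covering of $\CC\setminus\{0,1\}$ of degree $N$, with trivial monodromy around $1$. It therefore corresponds to the kernel of a surjection $\Gamma_1(4)\to\ZZ/N\ZZ$ that kills $T$, and this kernel is $\Gamma_c$. So the $W_{t^N}$ with $t\in B$ form the quotient family for $\Gamma_c$.

By Lemma \ref{equation lemma} and the uniqueness of relatively minimal models, this family is also the restriction of $\tilde f$ to $B$. A relatively minimal elliptic surface with a section is determined by its $j$-invariant and its homological invariant \cite{kodaira}, and both can be read off over $B$. With Lemma \ref{group lemma}, this proves the theorem.
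\end{proof}

\section{The threefold case}\label{threefold section}

Let $n=3$. We first compute the Picard rank of $\widetilde W_s$ and then compare $\widetilde W_s$ with the fibers of $\tilde f$.

\subsection{The rational map $E_\lambda\times E_\lambda\dashrightarrow W_s$}

Given $s\in\CC^*$, choose a root $\lambda$ of $4\lambda=s(1-\lambda)^2$. Then $\lambda\ne0,1$, so
\[E_\lambda\colon\ \eta^2=\xi(\xi-1)(\xi-\lambda)\]
is an elliptic curve.

\begin{prop}\label{map}
There is a dominant rational map $E_\lambda\times E_\lambda\dashrightarrow W_s$.
\end{prop}

\begin{proof}
Let $(u,\eta_1)$ and $(v,\eta_2)$ be the coordinates on the two factors, and put
\begin{align*}
P&=(u-\lambda)(v-\lambda), & Q&=\lambda(u-1)(v-1),\\
R&=v(u-1)(u-\lambda), & S&=u(v-1)(v-\lambda).
\end{align*}
Then $RS=(\eta_1\eta_2)^2$ and $uvPQ=\lambda RS$, and expanding gives
\[P-Q=(1-\lambda)(uv-\lambda),\qquad R-S=(u-v)(uv-\lambda).\]
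Hence the functions
\[y_1=\frac{u+v}{u-v},\qquad y_2=\frac{P+Q}{P-Q},\qquad y_3=\frac{R+S}{2\eta_1\eta_2}\]
satisfy
\[(y_1^2-1)(y_2^2-1)(y_3^2-1)=\frac{4uv}{(u-v)^2}\cdot\frac{4PQ}{(P-Q)^2}\cdot\frac{(R-S)^2}{4RS}=\frac{4\lambda}{(1-\lambda)^2}=s.\]
The level curves of $y_1$ in the $(u,v)$-plane are the lines through the origin. On a general such line $P/Q$ has an isolated zero at $v=\lambda$, so $y_2$ is not constant there. Thus $y_1$ and $y_2$ are algebraically independent, and the map is dominant.
\end{proof}

The passage from such a map to the Picard rank is a standard argument (compare \cite{inose}), which we include.

\begin{cor}\label{rank}
For every $s\in\CC^*$ we have $\rho(\widetilde W_s)=18+\rank\End(E_\lambda)$.
\end{cor}

\begin{proof}
For a smooth projective surface $V$, let $T_V\subset H^2(V,\QQ)$ be the orthogonal complement of the N\'eron--Severi group. Its dimension $b_2(V)-\rho(V)$ is unchanged by blowing up. By the Lefschetz $(1,1)$ theorem, $T_V$ is the smallest rational Hodge substructure whose complexification contains $H^{2,0}(V)$.

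Proposition \ref{map} gives a surjective morphism $\pi\colon V\to\widetilde W_s$ from a blow-up $V$ of $E_\lambda\times E_\lambda$. The map $\pi^*$ on $H^2$ is an injective morphism of Hodge structures. It is bijective on $H^{2,0}$, as both surfaces have $p_g=1$. By minimality, $\pi^*T_{\widetilde W_s}=T_V$. Since $NS(E_\lambda\times E_\lambda)\cong\ZZ^2\oplus\End(E_\lambda)$, comparing dimensions gives
\[22-\rho(\widetilde W_s)=6-\bigl(2+\rank\End(E_\lambda)\bigr).\qedhere\]
\end{proof}

\subsection{The fibers of $\tilde f\colon Z_{c,3}\to\PP^1$}

Write $\mathcal F_t$ for the scheme-theoretic fiber of $\tilde f$ over $t$. Terminal threefold singularities are isolated, so for all but finitely many $t$ the fiber $\mathcal F_t$ is smooth and birational to $\widetilde W_{t^N}$. Its canonical class is then nef by adjunction, so $\mathcal F_t\cong\widetilde W_{t^N}$. The next lemma is needed only to cover the remaining fibers, on an arbitrary minimal model.

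\begin{lem}\label{model lemma}
For every $t\in\CC^*$, the fiber $\mathcal F_t$ is normal with at most Du Val singularities, and its minimal resolution is $\widetilde W_{t^N}$.
\end{lem}

\begin{proof}
The surfaces $W_{t^N}$ form a hypersurface in $(\PP^1)^3\times\CC^*$ with trivial canonical class. It is smooth where all $y_i$ are finite, because $Nt^{N-1}\ne0$. By the proof of Lemma \ref{fiber lemma}, it is singular only along twelve disjoint sections, where it is locally the product of the node \eqref{node} and a disc. Blowing up these sections gives a smooth threefold $\mathcal W\to\CC^*$ with $K_{\mathcal W}\sim0$, whose fibers are integral and birational to the $W_{t^N}$.

A birational map over a base, between terminal varieties that are projective over that base and have relatively nef canonical classes, is an isomorphism in codimension one \cite[Theorem 3.52]{KM}. This applies to $\mathcal W$ and $Z^\circ=\tilde f^{-1}(\CC^*)$. Hence $K_{Z^\circ}\sim0$, and $\mathcal F_t$ is irreducible, generically reduced, and birational to $\widetilde W_{t^N}$. Terminal singularities are Cohen--Macaulay \cite[Theorems 5.10 and 5.22]{KM}, so the principal divisor $\mathcal F_t\subset Z^\circ$ is an integral Gorenstein surface with trivial dualizing sheaf.

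Let $Y$ be the minimal resolution of the normalization of $\mathcal F_t$. A generator of the dualizing sheaf gives a rational $2$-form on $Y$, whose divisor we write as $-\Delta$. The pushforward of $\Delta$ to the normalization is the conductor divisor, which is effective and vanishes only if $\mathcal F_t$ is normal. Since $K_Y$ has nonnegative degree on the exceptional curves, the negativity lemma \cite[Lemma 3.39]{KM} gives $\Delta\ge0$. But $p_g(Y)=1$, so $\Delta=0$. Thus $\mathcal F_t$ is normal with a crepant resolution, which means that its singularities are Du Val. Finally $K_Y\sim0$, so $Y$ is minimal and $Y\cong\widetilde W_{t^N}$.
\end{proof}

\begin{thm}\label{threefold theorem}
Let $c\ge 2$ and $t\in\CC^*$, and write $t^{3^c}=4\lambda/(1-\lambda)^2$. The fiber of $\tilde f\colon Z_{c,3}\to\PP^1$ over $t$ is a possibly singular K3 surface, smooth for all but finitely many $t$. Its Picard rank is $20$ if $E_\lambda$ has complex multiplication, and $19$ otherwise. In particular, the rank is $19$ for all but countably many $t$, and it is $20$ at the roots of $t^{3^c}+1$.
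\end{thm}

\begin{proof}
Smoothness for all but finitely many $t$ was shown above. By Lemma \ref{model lemma} and Corollary \ref{rank}, every $\mathcal F_t$ with $t\in\CC^*$ is a possibly singular K3 surface of Picard rank $18+\rank\End(E_\lambda)$. The curve $E_\lambda$ has complex multiplication for only countably many $\lambda$, and each $\lambda$ arises from $3^c$ values of $t$. If $t^{3^c}=-1$, then $\lambda=-1$, and $E_{-1}\colon\eta^2=\xi^3-\xi$ has complex multiplication by $\ZZ[i]$.
\end{proof}

\begin{thebibliography}{Kaw92}

\bibitem[Ahl79]{ahlfors}
L.~V. Ahlfors.
\newblock {\em Complex analysis}.
\newblock McGraw-Hill, third edition, 1979.

\bibitem[CH07]{cynk}
S.~Cynk and K.~Hulek.
\newblock Higher-dimensional modular Calabi--Yau manifolds.
\newblock {\em Canad. Math. Bull.}, 50(4):486--503, 2007.

\bibitem[Edw07]{edwards}
H.~M. Edwards.
\newblock A normal form for elliptic curves.
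\newblock {\em Bull. Amer. Math. Soc.}, 44(3):393--422, 2007.

\bibitem[Fla18]{flapan}
L.~Flapan.
\newblock Geometry of Schreieder's varieties and some elliptic and K3 moduli curves.
\newblock arXiv:1806.07859, 2018.

\bibitem[Gar20]{garbagnati}
A.~Garbagnati.
\newblock Elliptic fibrations and Kodaira dimensions of Schreieder's varieties.
\newblock arXiv:2001.11452, 2020.

\bibitem[GT03]{vGT}
B.~van Geemen and J.~Top.
\newblock An isogeny of K3 surfaces.
\newblock arXiv:math/0309272, 2003.

\bibitem[Ino76]{inose}
H.~Inose.
\newblock On certain Kummer surfaces which can be realized as non-singular quartic surfaces in $\PP^3$.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 23:545--560, 1976.

\bibitem[Kaw92]{kawamata}
Y.~Kawamata.
\newblock Abundance theorem for minimal threefolds.
\newblock {\em Invent. Math.}, 108:229--246, 1992.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
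\newblock Cambridge University Press, 1998.

\bibitem[KN21]{KN}
M.~Kazalicki and B.~Naskr\k{e}cki.
\newblock Diophantine triples and K3 surfaces.
\newblock With an appendix by L.~Lasi\'c. arXiv:2101.11705, 2021.

\bibitem[Kod63]{kodaira}
K.~Kodaira.
\newblock On compact analytic surfaces. II, III.
\newblock {\em Ann. of Math. (2)}, 77:563--626 and 78:1--40, 1963.

\bibitem[KS06]{KS}
M.~Kuwata and T.~Shioda.
\newblock Elliptic parameters and defining equations for elliptic fibrations on a Kummer surface.
\newblock arXiv:math/0609473, 2006.

\bibitem[Mor88]{mori}
S.~Mori.
\newblock Flip theorem and the existence of minimal models for $3$-folds.
\newblock {\em J. Amer. Math. Soc.}, 1(1):117--253, 1988.

\bibitem[Sch15]{schreieder}
S.~Schreieder.
\newblock On the construction problem for Hodge numbers.
\newblock {\em Geom. Topol.}, 19(1):295--342, 2015.

\bibitem[Shi72]{shioda}
T.~Shioda.
\newblock On elliptic modular surfaces.
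\newblock {\em J. Math. Soc. Japan}, 24:20--59, 1972.

\bibitem[TY03]{TY}
J.~Top and N.~Yui.
\newblock Explicit equations of some elliptic modular surfaces.
\newblock arXiv:math/0307230, 2003.

\bibitem[WW27]{WW}
E.~T. Whittaker and G.~N. Watson.
\newblock {\em A course of modern analysis}.
\newblock Cambridge University Press, fourth edition, 1927.

\end{thebibliography}

\end{document}
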